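# A Bieri–Groves theorem in characteristic one: purity and realizability for tropical ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the top-dimensional part of the variety of a tropical ideal is itself the variety of a canonical tropical ideal. We define irreducible tropical ideals and show that their varieties are pure and balanced and that their independence complexes are matroids. This solves problems of Maclagan–Rincón and Draisma–Rincón. We also determine the dimensions in which every balanced complex is the variety of a tropical ideal. Every tropical curve is one. For each $2\le d\le n-2$, some balanced $d$-dimensional fan in $\mathbb R^n$ is not one, even as a set.

## 1. Introduction

Tolliver [To] proved a characteristic-one version of Chevalley's theorem: under suitable hypotheses, valuations extend along extensions of unitgenerated idempotent semirings. Over fields, Chevalley's theorem is refined by the theorem of Bieri and Groves [BG]. It says that the extensions of a valuation to a function field of dimension $d$, evaluated on generators, form a polyhedral complex of *pure* dimension $d$. We prove a characteristic-one counterpart.

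Let $\mathbb T$ be the tropical semifield and let $G\cong\mathbb Z^n$. An ideal $I\subseteq\mathbb T[G]$ defines a unitgenerated semiring, the quotient by its bend relations [GG]. The real-valued extensions of the identity valuation of $\mathbb T$ to this semiring form the variety $V(I)\subseteq\mathbb R^n$. In general $V(I)$ is not polyhedral. Maclagan and Rincón therefore introduced *tropical ideals*, which satisfy a matroid elimination axiom. These need not come from any field.

### Previous results

For a tropical ideal, $V(I)$ is a finite polyhedral complex [MR1]. It has dimension $\dim I$, and its top-dimensional part is balanced [MR2]. Three problems remained.

1. Find a notion of irreducibility that forces $V(I)$ to be pure and balanced ([MR1, Remark 5.13], [MR2, §1]). Primality is unsuitable, since the variety of a nonzero prime ideal has at most one point [JM].
2. Find algebraic conditions under which the independence complex $\{S\subseteq[n]: I\cap\mathbb T[\mathbb Z^S]=0\}$ is a matroid [DR, §3].
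3. Decide which balanced complexes are varieties of tropical ideals [DR, Question 1.1].

On the third problem, Draisma and Rincón [DR] excluded the Bergman fan of $V_8\oplus U_{2,3}$, where $V_8$ is the Vámos matroid. Nakajima [Na], using work of Anderson [An], excluded that of $V_8$. Both results require all weights to be one.

### New results

**Definition.** A proper tropical ideal $I$ is

- *unmixed* if no tropical ideal $J\supsetneq I$ has the same dimension and degree as $I$;
- *irreducible* if $\operatorname{in}_wJ\ne\operatorname{in}_wI$ for every tropical ideal $J\supsetneq I$ and every $w\in V(I)$.

**Theorem A.** *Let $I$ be a proper tropical ideal of dimension $d$. Among the tropical ideals containing $I$ with the same dimension and degree, there is a largest one, $I^{\rm un}$. Its variety is exactly the union of the $d$-dimensional cells of $V(I)$, with the same multiplicities. In particular, the variety of an unmixed tropical ideal is pure and balanced.*

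**Theorem B.**

1. *Irreducible tropical ideals are unmixed, so their varieties are pure and balanced.*
2. *If $I$ is irreducible, so is $I\cap\mathbb T[G']$ for every saturated subgroup $G'\subseteq G$.*
3. *The independence complex of an irreducible tropical ideal is a matroid.*
4. *Every proper tropical ideal is contained in an irreducible one of the same dimension.*
5. *The tropicalization of a prime ideal of $K[G]$ is irreducible, for $K$ algebraically closed with value group $\mathbb R$.*

Balanced complexes below are nonempty, finite, pure and $\mathbb R$-rational, with positive integer weights.

**Theorem C.** *Let $0\le d<n$.*

1. *If $d\in\{0,1,n-1\}$, every balanced $d$-dimensional complex in $\mathbb R^n$ is, with its weights, the variety of a tropical ideal.*
2. *If $2\le d\le n-2$, there is a balanced $d$-dimensional fan in $\mathbb R^n$, connected through codimension one, whose support is not the variety of any tropical ideal.*

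The cases $d=0$ and $d=n-1$ are classical [MS, §3.3]. Some tropical curves are not tropicalizations of algebraic curves [Mi, Sp], so the case $d=1$ gives tropical ideals whose *varieties* are non-realizable. To our knowledge these are the first such examples, and part 2 is the first set-theoretic obstruction among balanced complexes.

We do not prove that irreducible varieties are connected through codimension one, nor do we claim a decomposition into irreducible ideals.

The classical proofs of purity use field theory or homological algebra, and neither is available here. We use a relative length function for valuated matroids instead. Generic projections come from [BG]. The description of torsion-freeness by finitely supported solutions is modelled on controllability in systems theory [PS].

## 2. Tropical linear algebra

We write $\mathbb T=([0,\infty),\max,\cdot)$, and $\vee$ for pointwise maximum. The map $-\log$ converts to the conventions of [MR1].

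### 2.1. Standard facts

A *linear space* $L$ on a countable set $S$ is a $\mathbb T$-module of finitely supported functions $S\to\mathbb T$, called *vectors*, satisfying elimination: if $f(s)=g(s)$, there is $h\in L$ with $h(s)=0$ and $h\le f\vee g$, with equality wherever $f\ne g$.

The restriction $L|X$ consists of the vectors supported in $X$. The contraction $L/X$ is obtained by forgetting the coordinates in $X$. A function $\phi:S\to\mathbb T$ is *orthogonal* to $f$ if $\max f\phi$ is zero or is attained twice. It is a *covector* if it is orthogonal to all of $L$. For $f\ne0$, let $\operatorname{in}f$ be the set where $f$ is maximal.

We use the following facts about valuated matroids [DW, MT, MR1].

**(F1)** Vectors of minimal nonempty support are called *circuits*. Their supports determine them up to scaling and define a finitary matroid, with rank $\rho_L$ and closure $\operatorname{cl}$. Every vector is a maximum of circuits.

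**(F2)** Let $S$ be finite, of rank $r$. The covectors form a linear space $L^\perp$ with the dual matroid, and $L^{\perp\perp}=L$. Covectors of $L|X$ extend to $S$. There is a function $\nu$ on $r$-subsets, positive exactly on bases, with these properties:

- for $|Y|=r+1$, the function $s\mapsto\nu(Y-s)$, supported in $Y$, is a vector;
- for $|Y|=r-1$, the function $s\mapsto\nu(Y+s)$, zero on $Y$, is a covector;
- the maximizers of $\nu$ are the bases of a matroid $\operatorname{in}L$, whose nonempty unions of circuits are the sets $\operatorname{in}f$.

**(F3)** If $L\subseteq L'$, then $\rho_L-\rho_{L'}$ is nonnegative and increasing on finite sets. It vanishes identically only if $L=L'$.

Orthogonality is preserved by pointwise limits. By compactness, covectors on a countable set therefore also satisfy elimination, and they extend from arbitrary subsets (add one point at a time).

We regard a matroid as the linear space generated by the indicator functions of its circuits. Disjoint sets are *skew* if every circuit in their union lies in one of them. For finite sets this means that rank is additive. "Skew over $X$" means skew in $L/X$.

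A *tropical ideal* is a translation-invariant linear space $I$ on $G$. For $w\in\operatorname{Hom}(G,\mathbb R)$ put $\chi_w(m)=e^{-w(m)}$. Then $V(I)$ is the set of $w$ for which $\chi_w$ is a covector. The sets $\operatorname{in}_wf=\operatorname{in}(f\chi_w)$ define a translation-invariant matroid $\operatorname{in}_wI$.

Besides the results quoted in §1, we use the following from [MR1, MR2]:

- tropical ideals satisfy the ascending chain condition;
- $V(\operatorname{in}_wI)$ is the star of $V(I)$ at $w$;
- for $G'$ saturated, $V(I|G')$ is the projection of $V(I)$.

Dimension and degree are read from the Hilbert polynomial, which gives the rank of $\{m\ge0:\sum m_i\le t\}$ for large $t$. Put $\Box_t=[-t,t]^n\cap G$ and $d=\dim I$. By (F3), an ideal $J\supseteq I$ has the same dimension and degree as $I$ exactly when
$$\rho_I(\Box_t)-\rho_J(\Box_t)=o(t^d).$$
We then call $J$ *negligible over* $I$.

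For a $d$-cell $\sigma$ of $V(I)$, let $\sigma^\perp\subseteq G$ be the annihilator of its direction space. The *multiplicity* of $\sigma$ is the rank of $\sigma^\perp$ in $\operatorname{in}_wI$, for $w$ in its relative interior. Call such a $w$ *generic* if $\operatorname{in}_wg$ lies in one coset of $\sigma^\perp$ for every circuit $g$. This excludes only countably many hyperplanes of $\sigma$. At a generic point, the cosets of $\sigma^\perp$ are skew in $\operatorname{in}_wI$.

**Lemma 2.1.** *Let $\mathcal N$ be a translation-invariant $\mathbb T$-module of covectors of $I$. Suppose it contains every covector lying below one of its members. Then the finitely supported functions orthogonal to $\mathcal N$ form a tropical ideal $\mathcal N^\perp\supseteq I$. Its covectors on a finite set are the restrictions of members of $\mathcal N$.*

*Proof.* The hypothesis makes $\mathcal N$ closed under elimination. Its restrictions to a finite set therefore form a linear space. Apply (F2). ∎

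### 2.2. Boxes

Let $L$ be a $\mathbb Z^k$-invariant linear space on $\mathbb Z^k\times F$, with $F$ finite. Fix an invariant total order. The *lead* of $f\neq0$ is the largest point of $\operatorname{in}f$. A *box* is a set $E=Q\times F$, where $Q$ is a product of finite intervals. Let $E_0$ be the set of points of $E$ that are not leads of vectors of $L|E$.

**Lemma 2.2.**

1. *There are finitely many circuits, called witnesses, such that every point of $E\setminus E_0$, in every box $E$, is the lead of a translate of a witness supported in $E$.*
2. *$E_0$ is a basis of $E$, and $\max_E\phi=\max_{E_0}\phi$ for every covector $\phi$.*
3. *There is $b$ with the following property. Cut a box perpendicular to an axis into three consecutive boxes, the middle one of thickness at least $b$. Then the outer two are skew over the middle one.*

*Proof.* (1) Record a pair $m\in E$ by the $F$-coordinate of $m$ and its distances to the $2k$ facets. The pairs in which $m$ is a lead form an upward closed subset of $F\times\mathbb N^{2k}$. By Dickson's lemma it has finitely many minimal elements. By (F1), each is witnessed by a circuit.

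(2) $E_0$ is independent, since it contains no lead. Suppose $\max_E\phi>0$, and let $m$ be the least maximizer. If $m$ were the lead of a translated witness $g$ supported in $E$, then $g\phi$ would have its unique maximum at $m$. So $m\in E_0$. In particular, covectors vanishing on $E_0$ vanish on $E$, so $E_0$ spans $E$.

(3) Whether $m\in E_0$ depends only on the facets within a bounded distance of $m$. For large $b$, no point is near both cuts. Call the pieces $E',E'',E'''$. Counting the bases in (2) point by point gives
$$\rho(E)+\rho(E'')=\rho(E'\cup E'')+\rho(E''\cup E''').\qquad∎$$

### 2.3. Lengths

A *weight* is a function $\beta:S\to\mathbb T$. It is *finite* if its support is finite. A covector $\phi$ is *$\beta$-bounded* if $\beta\phi\le1$. Put
$$\|s\|_\beta=\sup\{\phi(s):\phi\text{ is a }\beta\text{-bounded covector}\}.$$
Write $\alpha\preceq\beta$ if every $\beta$-bounded covector is $\alpha$-bounded.

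Over a valued field, a weight specifies a module over the valuation ring. The function below then measures the length of one such module modulo another.

**Lemma 2.3.** *For finite $\alpha$ supported in $\operatorname{cl}(\operatorname{supp}\beta)$, there are numbers $\ell(\alpha\mid\beta)\in[0,\infty)$ such that:*

- **(L1)** $\ell(a1_s\mid\beta)=\log\max(1,a\|s\|_\beta)$.
- **(L2)** $\ell(\alpha\vee\alpha'\mid\beta)=\ell(\alpha\mid\beta)+\ell(\alpha'\mid\alpha\vee\beta)$.
- **(L3)** *If $\beta_j\uparrow\beta$, then $\ell(\alpha\mid\beta_j)\downarrow\ell(\alpha\mid\beta)$.*
- **(L4)** *Suppose every $\beta'$-bounded covector agrees on a set $X$ with a $\beta$-bounded one. Then $\ell(\alpha\mid\gamma\vee\beta')\le\ell(\alpha\mid\gamma\vee\beta)$ for $\alpha,\gamma$ supported in $X$. In particular, this holds when $\beta\preceq\beta'$.*

*Proof.* First let $\beta$ be finite. Work in a finite subset of $\operatorname{cl}(\operatorname{supp}\beta)$ containing all the supports involved. Write $\beta^Y=\prod_{s\in Y}\beta(s)$, and put
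$$v(\beta)=\max_Y\nu(Y)\beta^Y,\qquad \ell(\alpha\mid\beta)=\log\frac{v(\alpha\vee\beta)}{v(\beta)}.$$
Then (L2) is clear. For (L1), we must show that $\|s\|_\beta$ equals
$$c=\max_{Y\ni s}\nu(Y)\beta^{Y-s}/v(\beta).$$
If $Y$ attains $c$, the covector $t\mapsto\nu(Y-s+t)\beta^{Y-s}/v(\beta)$ is $\beta$-bounded and equals $c$ at $s$.

Conversely, let $Y$ attain $v(\beta)$ and let $\phi$ be $\beta$-bounded. If $s\in Y$, then $\phi(s)\le1/\beta(s)\le c$. Otherwise (F2) gives
$$\nu(Y)\phi(s)\le\max_{t\in Y}\nu(Y+s-t)/\beta(t),$$
so again $\phi(s)\le c$. By (L1) and (L2), $\ell$ does not depend on the finite set chosen.

If $\beta_j\uparrow\beta$, any sequence of $\beta_j$-bounded covectors is eventually bounded at each point of $\operatorname{cl}(\operatorname{supp}\beta)$. Passing to a convergent subsequence there shows that $\|s\|_{\beta_j}\downarrow\|s\|_\beta$. We may thus define $\ell$ in general by limits of finite weights, and (L1)–(L3) hold. Finally, (L4) follows from (L1) and (L2), one point at a time. ∎

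By (L2), the quantity
$$\iota(\alpha;\alpha'\mid\beta)=\ell(\alpha\mid\beta)-\ell(\alpha\mid\alpha'\vee\beta)$$
is symmetric in the finite weights $\alpha,\alpha'$. By (L4), it is nonnegative and increasing in each of them with respect to $\preceq$.

## 3. The unmixed part

Let $d=\dim I$. For a subgroup $H$, a *tube* is a finite union of cosets of $H$. We identify it with $H\times F$. Call a saturated subgroup $H$ of rank $d$ a *normalization* if some tube spans $G$.

Normalizations exist. Start with $G_n=G$. If $G_i$ has rank $i>d$, then $I|G_i$ contains some $f\ne0$, because its variety has dimension at most $d$. Choose a surjection $y:G_i\to\mathbb Z$ that is injective on $\operatorname{supp}f$, and put $G_{i-1}=\ker y$. The translates of $f$ show that finitely many cosets of $G_{i-1}$ span $G_i$. Hence $G_d$ is a normalization. At each step, $y$ need only avoid finitely many proper subspaces.

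Fix a normalization $H$. Let $\mathcal N$ consist of the covectors with finite support on every coset of $H$, and put $I^H=\mathcal N^\perp$.

If a covector has finite support on one spanning tube $T$, it belongs to $\mathcal N$. Indeed, each $m$ lies in the closure of a finite $X\subseteq T$, and then $m+h\in\operatorname{cl}(X+h)$ for all $h\in H$.

**Proposition 3.1.**

1. *$I^H$ is negligible over $I$.*
2. *For every tube $T$ and every surjection $x:H\to\mathbb Z$, there is $k$ such that $T_{x\le0}$ and $T_{x\ge k}$ are skew in $I^H$.*
3. *$I^H$ is unmixed and contains every tropical ideal negligible over $I$.*

Thus $I^{\rm un}=I^H$ for every normalization $H$.

*Proof.* We may take $T$ to be a spanning tube containing $H$.

(1) Let $E\subset T$ be a box of side $t$. Enlarge it in all directions by the constant $b$ of Lemma 2.2(3), obtaining $E^+$. Now enlarge $E^+$ one face layer at a time. Each new layer is skew to the rest of the current box over the preceding $b$ layers, and those layers avoid $E$. So the rank of $E$ after contracting $T\setminus E$ equals its rank after contracting $E^+\setminus E$.

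Covectors of $(I|T)/(T\setminus E)$, extended by zero on $T\setminus E$, extend to members of $\mathcal N$. Therefore
$$\rho_{I^H}(E)\ge\rho_I(E)-|E^+\setminus E|=\rho_I(E)-O(t^{d-1}).$$

Write $T=F+H$ with $0\in F$. There is a finite $Q\subseteq H$ with $F\pm e_i\subseteq\operatorname{cl}(F+Q)$ for all basis vectors $e_i$ of $G$. By induction, a box of side $O(t)$ spans $\Box_t$. Now (F3) gives (1).

(2) The finitely supported covectors of $I|T$ form an $H$-invariant linear space $\mathcal N_T$. Apply Lemma 2.2(3) to it, and let the boxes grow. For some $k$, the sets $T_{x\le0}$ and $T_{x\ge k}$ are skew in $\mathcal N_T$ over the gap between them.

Let $X,Y$ be finite subsets of these two sets. The matroid of $\mathcal N_T/(T\setminus(X\cup Y))$ is then a direct sum on $X$ and $Y$. Its dual is the matroid of $I^H|(X\cup Y)$, which is therefore also a direct sum.

(3) If $J\supsetneq I^H$, then $\rho_J(X)<\rho_{I^H}(X)$ for some finite $X$. Apply (2) to each coordinate of $H$. For large $k$, the translates of $X$ by $kH$ are skew in $I^H$. So the rank difference on $\Box_t$ is at least a positive multiple of $t^d$, and $I^H$ is unmixed.

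If $J$ is negligible over $I$, then $J^H\supseteq I^H$ is negligible over $I^H$ by (1). Hence $J\subseteq J^H=I^H$. ∎

**Lemma 3.2.** *Let $J$ be negligible over $I$, and let $w$ be a point of a $d$-cell $\sigma$ of $V(I)$ that is generic for the circuits of both ideals. Then $\operatorname{in}_wJ=\operatorname{in}_wI$.*

*Proof.* Otherwise some circuit $X=\operatorname{in}_wf$ of $\operatorname{in}_wJ$, with $f\in J$, is independent in $\operatorname{in}_wI$. It lies in one coset of $\sigma^\perp$.

For some $\varepsilon>0$ and all large $t$, there are $\varepsilon t^d$ translates of $f$ supported in $\Box_t$ whose initial sets lie in distinct cosets. The union of these sets is independent in $\operatorname{in}_w(I|\Box_t)$. It has nullity at least $\varepsilon t^d$ in $\operatorname{in}_w(J|\Box_t)$. By (F2) and (F3), $\rho_I(\Box_t)-\rho_J(\Box_t)\ge\varepsilon t^d$, a contradiction. ∎

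## 4. Purity

**Proposition 4.1.** *Let $x,y$ be two of the coordinate functions on $G$, and let $I$ be a tropical ideal. Suppose that:*

- *$y$ is injective on the support of some nonzero $f_0\in I$;*
- *for every $c$ there is $k$ such that $\{|y|\le c,\ x\le0\}$ and $\{|y|\le c,\ x\ge k\}$ are skew.*

*Then no $w\in V(I)$ is isolated in $V(I)\cap(w+\mathbb Rx+\mathbb Ry)$.*

*Proof.* Suppose $w$ is isolated. Replacing each $f$ by $f\chi_w$, we may assume $w=0$. Distances are taken in the sup norm, and a *level* is a fibre of $y$. Let $r\ge1$ be the diameter of $\operatorname{supp}f_0$.

Choose $\eta>0$ so small that the path
$$P=\{sx+ty:\ s\ge0,\ rs+|t|=\eta\},$$
which runs from $\eta y$ to $-\eta y$, avoids $V(I)$. Put $\lambda=e^{\eta y}$. Avoiding countably many $\eta$, we may assume that $\operatorname{in}(g/\lambda)$ lies in one level for every circuit $g$.

Write $\lambda[p,q]=\lambda1_{p\le y\le q}$. For an integer $c\ge r$ chosen in Step 1, put
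$$T=\{|y|\le c\},\qquad \Lambda=\lambda[-c,c],\qquad A=\lambda[-\infty,c],\qquad B=\lambda[-c,\infty],$$
$$W_N=\{x\ge N+r|y|\},\qquad B_N=B1_{W_N}.$$
A translate of $f_0$ puts each point outside $T$ in the closure of points within distance $r$ that have smaller $|y|$. Hence $T$ spans $G$, and $W_N\subseteq\operatorname{cl}(T_{x\ge N})$.

**Step 1: separating the upper and lower halves.** *For large $c$, all finite $\alpha\le B$ and all $\gamma\le B$,*
$$\ell(\alpha\mid\gamma\vee A)=\ell(\alpha\mid\gamma\vee\Lambda).\tag{1}$$

For this step, divide all vectors and weights by $\lambda$, so that $\lambda$ becomes $1$. Take witnesses on $G$ from Lemma 2.2. Each attains its maximum on a single level. So there is $\delta>0$ such that the lead of every translated witness is unchanged on dividing it by a positive function $\beta(y)$, provided $\log\beta$ is $\delta$-Lipschitz.

For such $\beta$, the proof of Lemma 2.2(2) gives $\max_E\beta\phi=\max_{E_0}\beta\phi$. Thus $\beta1_E$ and $\beta1_{E_0}$ have the same bounded covectors. Since $E_0$ is independent,
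$$\ell(\beta1_E\mid1_E)=\sum_{m\in E_0}\log\beta(m)\qquad(\beta\ge1).\tag{2}$$

Using $f_0$, choose $\kappa\ge1$ with the following property. Every covector satisfies $\phi(m)\le\kappa\max\phi(m')$, where $m'$ ranges over the points within distance $r$ on higher levels, and likewise for lower levels. Take $c>r+\delta^{-1}\log\kappa$.

Let $p\le-c$ and $q\ge c$. There are functions $\beta_\pm\ge1$ as above such that:

- $\beta_-=\kappa$ for $y\le p+r$, and $\beta_-=1$ for $y\ge0$;
- $\beta_+=\kappa$ for $y\ge q-r$, and $\beta_+=1$ for $y\le0$.

Let $\alpha_-,\alpha_+\le1$ be finite weights on the levels $p-1$ and $q+1$ respectively. For a sufficiently wide box $E$ with $y$-range $[p,q]$, we have $\alpha_\pm\preceq\beta_\pm1_E$. Applying (2) to $\beta_-$, $\beta_+$ and $\beta_-\vee\beta_+$ gives
$$\iota(\alpha_-;\alpha_+\mid1_E)\le\iota(\beta_-1_E;\beta_+1_E\mid1_E)=0.$$
Let $E$ and then $\alpha_+$ grow. By (L3),
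$$\ell(\alpha_-\mid\lambda[p,q+1])=\ell(\alpha_-\mid\lambda[p,q]).$$

Iterating in $q$ shows that $\iota(\alpha_-;\alpha\mid\lambda[p,c])=0$ for every finite $\alpha\le B$. By symmetry of $\iota$,
$$\ell(\alpha\mid\lambda[p-1,c])=\ell(\alpha\mid\lambda[p,c]).$$
Iterating in $p$ gives $\ell(\alpha\mid A)=\ell(\alpha\mid\Lambda)$. Now (L2) gives (1) for finite $\gamma$, and (L3) gives it in general.

**Step 2: cutting off covectors with a uniform bound.** *There is $C$ such that, for all finite $\alpha,\gamma$ and all sufficiently large $N$,*
$$\ell(\alpha\mid\gamma\vee\Lambda\vee B_N)\ge\ell(\alpha\mid\gamma\vee C\Lambda).\tag{3}$$

Take $k$ from the hypothesis. Put $T^-=T_{x\le N-k}$, $T^+=T_{x\ge N}$ and $S=T\setminus(T^-\cup T^+)$. The contraction $(I|T)/(T^-\cup T^+)$ is invariant under $\ker x\cap\ker y$, which has finitely many orbits on $S$.

Take its witnesses, scale them to have maximum $1$, and lift them to vectors of $I|T$. Let $C_0\ge1$ bound all the lifts. By translation invariance, $C_0$ can be chosen independently of $N$.

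Let $\phi$ be a covector with $\phi\le1$ on $T$, and let $E\subseteq S$ be a box. The sets $\operatorname{cl}(T^-)$, $T^+$ and $E_0$ are skew. So there is a covector $\psi$ equal to $\phi$ on the first and to $0$ on the other two.

We claim that $\psi\le C_0$ on $E$. Otherwise, the least maximizer of $\psi$ on $E$ lies outside $E_0$. It is then the lead of a translated witness supported in $E$. For the lift $g$ of that witness, $g\psi$ has a unique maximum, which is impossible.

Let $E$ exhaust $S$ and pass to a limit, using that $T$ spans $G$. We obtain a covector that is at most $C_0$ on $T$, equals $\phi$ on $\operatorname{cl}(T^-)$, and vanishes on $W_N$. For large $N$, the supports of $\alpha$ and $\gamma$ lie in $\operatorname{cl}(T^-)$. So (L4) gives (3) with $C=C_0e^{2\eta c}$.

**Step 3: a maximum principle.** Since $P$ is compact and avoids $V(I)$, there are $\theta<1$, $R\ge1$ and a finite open cover of $P$ with the following property. For each member $U$ of the cover, some $f\in I$, supported within distance $R$ of $0$, satisfies
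$$f(0)=1,\qquad f(m)\chi_v(m)\le\theta\quad(m\ne0,\ v\in U).\tag{4}$$

We claim that, *for every $N$, each $(A\vee B_N)$-bounded covector $\phi$ satisfies*
$$\phi\le e^{2\eta R}\lambda\quad\text{on }\{y\le c\}.\tag{5}$$

By assumption, $\phi\le\chi_{\eta y}$ on $\Omega=\{y\le c\}\cup W_N$. Let $\partial\Omega$ be the set of points of $\Omega$ within distance $R$ of its complement. On $\partial\Omega$ we have $y\ge-R$ and $x\le N+ry+(r+1)R$. Hence, for $v=sx+ty\in P$, the function $\phi/\chi_v\le e^{sx+(t-\eta)y}$ is bounded on $\partial\Omega$.

Suppose $v,v'$ lie in the same $U$ and $\phi/\chi_v$ is bounded on $\Omega$. Put $\chi=\chi_{v'}\vee\varepsilon\chi_v$. By (4), at every point of $\Omega\setminus\partial\Omega$,
$$\phi/\chi\le\theta\sup_\Omega\phi/\chi<\infty.$$
So the supremum over $\Omega$ equals that over $\partial\Omega$. Letting $\varepsilon\to0$ gives
$$\sup_\Omega\phi/\chi_{v'}=\sup_{\partial\Omega}\phi/\chi_{v'}<\infty.$$
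Since $P$ is connected, this propagates from $\eta y$ to $-\eta y$. There it says that $\sup_\Omega\phi/\lambda\le\sup_{\partial\Omega}\lambda^{-2}\le e^{2\eta R}$, which proves (5).

Iterating (4) at $v=\eta y$ also shows that a $\lambda[-\infty,q]$-bounded covector satisfies $\lambda\phi\le\theta^j$ on $\{y\le q-jR\}$. This has two consequences:

- the only $\lambda$-bounded covector is zero;
- we may fix $q\ge c$ such that $Z=\lambda[-\infty,q]$ satisfies $C\Lambda\preceq Z$.

**Step 4: the contradiction.** Since $0\in V(I)$, the constant $e^{-\eta q}$ is a $Z$-bounded covector. Choose $m$ with $y(m)<-q-2R$, and put
$$a=e^{-2\eta R}\lambda(m)^{-1}1_m.$$
Then $\ell(a\mid Z)>0$ by (L1). By (5), $a\preceq A\vee B_N$ for every $N$.

Since $B\vee Z=\lambda$, we have $\ell(a\mid B\vee Z)=0$. By (L3), some finite $\alpha\le B$ satisfies $\iota(a;\alpha\mid Z)>0$. By symmetry,
$$\ell(\alpha\mid a\vee Z)<\ell(\alpha\mid Z).\tag{6}$$
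On the other hand, let $\gamma\le\lambda[-c,q]$ be finite, and take $N$ large. Using (L4), (1), (3) and (L4) in turn,
$$
\begin{aligned}
\ell(\alpha\mid a\vee\gamma\vee A)&\ge\ell(\alpha\mid B_N\vee\gamma\vee A)=\ell(\alpha\mid B_N\vee\gamma\vee\Lambda)\\
&\ge\ell(\alpha\mid\gamma\vee C\Lambda)\ge\ell(\alpha\mid Z).
\end{aligned}
$$
Let $\gamma\uparrow\lambda[-c,q]$. Then $\gamma\vee A\uparrow Z$, and (L3) contradicts (6). ∎

**Proof of Theorem A.** Proposition 3.1 constructs $I^{\rm un}$. By Lemma 3.2, its variety contains all the $d$-cells of $V(I)$, with the same multiplicities. It remains to show that an unmixed $I$ has pure variety. We may assume $0<d<n$.

Suppose $V(I)$ has local dimension less than $d$ at $w$. We construct the chain $G_n\supset\dots\supset G_d$ of §3 while keeping track of the image of $w$, which we still call $w$.

Passing from $G_i$ to $G_{i-1}$ projects the variety along $y$. For $i\ge d+2$, choose $y$ outside the linear spans of $\sigma-w$, for all $d$-cells $\sigma$. These spans have dimension at most $d+1$. The image of $w$ then avoids the images of the $d$-cells, so its local dimension remains less than $d$.

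Near $w$, the variety of $I|G_{d+1}$ thus lies in $w+\bigcup_jU_j$, for finitely many subspaces $U_j$ of dimension at most $d-1$. Choose the last $y$ outside all $U_j$. Then choose an integral $x$ outside all $U_j+\mathbb Ry$. Changing $x$ within the plane $\mathbb Rx+\mathbb Ry$, we may assume that $x,y$ are part of a coordinate system.

The point $w$ is isolated in the intersection of the variety with $w+\mathbb Rx+\mathbb Ry$. But $I=I^H$ for $H=G_d$, so Proposition 3.1(2) supplies the skewness hypothesis of Proposition 4.1 for $I|G_{d+1}$. This is a contradiction. ∎

## 5. Irreducible tropical ideals

Let $I_w$ be the ideal that Lemma 2.1 associates with the covectors $\phi$ for which $\phi/\chi_w$ is bounded.

**Lemma 5.1.** *For $w\in V(I)$, the ideal $I_w$ is the largest tropical ideal containing $I$ with the same initial ideal at $w$. Hence $I$ is irreducible if and only if $I_w=I$ for all $w\in V(I)$.*

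*Proof.* Rescale so that $w=0$. Let $X$ be finite and independent in $\operatorname{in}I$, and let $s\in X$. In any finite set containing $X$, extend $X$ to a basis $Y$ maximizing $\nu$, and take the covector $t\mapsto\nu(Y-s+t)/\nu(Y)$. In the limit we obtain a covector on $G$ with
$$\phi\le1,\qquad\phi(s)=1,\qquad\phi|_{X-s}=0.\tag{7}$$
So no $f\in I_w$ has $\operatorname{in}f\subseteq X$. Therefore $\operatorname{in}I_w=\operatorname{in}I$.

Now let $J\supseteq I$ with $\operatorname{in}J=\operatorname{in}I$. Put $\Delta=\ell_I-\ell_J$. It is nonnegative and satisfies (L2), so it is increasing in its first argument.

Take witnesses for $\operatorname{in}I$ and lift them to vectors of $I$ with maximum $1$. Choose $\delta>0$ so that all their other values are at most $e^{-\delta}$. For a box $E$, induction along the total order gives $e^\delta1_E\preceq1\vee e^\delta1_{E_0}$ in $I$. Hence
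$$\ell_I(e^\delta1_E\mid1)\le\delta|E_0|\le\ell_J(e^\delta1_E\mid1),$$
where the second inequality uses (7) for $J$. Thus $\Delta(\gamma\mid1)=0$ for every finite $\gamma\le e^\delta$.

For any finite $\alpha$, it follows that $\Delta(\alpha\mid1)\le\Delta(\alpha\mid\gamma\vee1)$. The right side tends to $\Delta(\alpha\mid e^\delta)$ as $\gamma\uparrow e^\delta$. Rescaling and iterating gives $\Delta(\alpha\mid1)\le\Delta(\alpha\mid e^{j\delta})$, which is zero for large $j$.

By (L1) and (L2), $\|s\|_\beta$ is therefore the same for $I$ and $J$ when $\beta=1\vee t1_{X-s}$. Let $t\to\infty$. If $I$ has a bounded covector vanishing on $X-s$ but not at $s$, then so does $J$. So every finite set independent in $I_w$ is independent in $J_w$. Since $I_w\subseteq J_w$, (F3) gives $J\subseteq J_w=I_w$. ∎

**Proof of Theorem B.** (1) Apply Lemma 3.2 to $J=I^{\rm un}$, and then Theorem A.

(2) Put $I'=I|G'$, and lift $w'\in V(I')$ to $w\in V(I)$. Covectors bounded by $\chi_w$ restrict to covectors bounded by $\chi_{w'}$. Hence $I'_{w'}\subseteq I_w|G'=I'$.

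(3) A set $S$ is independent exactly when the coordinate projection $\pi_SV(I)$ has dimension $|S|$. Let $S\subseteq S'$, with $S$ independent. Some maximal cell of $\pi_{S'}V(I)$ has full-dimensional image in $\mathbb R^S$. By (1) and (2), that cell has dimension $\dim\pi_{S'}V(I)$. So $S$ extends within $S'$ to an independent set of that size. Thus all maximal independent subsets of $S'$ have the same size.

(4) By the ascending chain condition, we may assume that $I$ is maximal among tropical ideals of dimension $d$. It is then unmixed, so $V(I)$ is pure. Suppose $J\supseteq I$ has the same initial ideal at some $w\in V(I)$. Then $V(J)$ has the same $d$-dimensional star at $w$. Hence $\dim J=d$, and $J=I$.

(5) On an irreducible subvariety of the torus, the points tropicalizing to a given $w\in V(I)$ are Zariski dense [MS, Theorem 3.2.3]. Linear combinations of evaluations at these points therefore take arbitrary values on any finite linearly independent set of monomials. Their absolute values are covectors bounded by multiples of $\chi_w$. So $I_w$ and $I$ have the same independent sets, and $I_w=I$. ∎

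## 6. Proof of Theorem C(2)

We follow the strategy used by Yu [Yu] for classical ideals. In $\mathbb R^4$ put
$$a_\pm=(\pm1,0,1,0),\qquad b_\pm=(0,\pm1,1,0),\qquad c=(0,0,-1,0),$$
$$p_\pm=(\pm1,0,0,0),\qquad q_\pm=(0,0,-1,\pm1).$$
Let $\Sigma$ be the fan with the following twelve maximal cones:

- the four cones $\langle a_\pm,b_\pm\rangle$ and the four cones $\langle p_\pm,q_\pm\rangle$, with weight $1$;
- $\langle b_+,c\rangle$, $\langle b_-,c\rangle$, $\langle a_+,p_+\rangle$ and $\langle a_-,p_-\rangle$, with weight $2$.

The cones are unimodular. Balancing at $a_\pm$, $b_\pm$, $p_\pm$, $c$ and $q_\pm$ follows respectively from
$$b_++b_-+2p_\pm=2a_\pm,\qquad a_++a_-+2c=0,\qquad q_++q_-+2a_\pm=2p_\pm,$$
$$b_++b_-=-2c,\qquad p_++p_-=0.$$

A balanced two-dimensional complex inside $|\Sigma|$ has constant weight, possibly zero, on each open cone. At each ray, no nonempty proper subset of the adjacent cones can be balanced. Since $\Sigma$ is connected through rays, such a complex has support $|\Sigma|$.

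Suppose $V(I)=|\Sigma|$. By Theorem B, there is an irreducible $J\supseteq I$ of dimension two, and $V(J)$ is pure and balanced. Hence $V(J)=|\Sigma|$. By Theorem B(1) and (2), every coordinate projection of $|\Sigma|$ is pure.

Now forget the first coordinate. The cones $\langle p_\pm,q_\pm\rangle$ map to the two rays through $(0,-1,\pm1)$. All other cones map into the plane where the last coordinate vanishes, and $\langle a_+,b_+\rangle$ has two-dimensional image. This projection is not pure, a contradiction.

The same argument applies to $\Sigma\times\mathbb R^{d-2}\times\{0\}\subseteq\mathbb R^n$. ∎

## 7. Proof of Theorem C(1) for curves

Let $\Gamma\subset\mathbb R^n$ be a balanced curve, with $n\ge2$. Its coordinates need not lift to units on an algebraic curve, but they do give line bundles (compare [Ra]). We twist these by a generic line bundle, as in the construction of Baker–Akhiezer functions [Kr].

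Subdivide $\Gamma$ so that each component has a vertex. Replace each edge or ray of weight $\mu$ by $\mu$ parallel copies, each with its lattice length. This gives a metric graph with a map $\pi:\tilde\Gamma\to\Gamma$. By balancing, $m\circ\pi$ is harmonic for each $m\in G$. Let $s_r(m)$ be its outgoing slope on the ray $r$.

Let $K$ be complete and algebraically closed, with value group $\mathbb R$. We use three known facts, applied componentwise if $\Gamma$ is disconnected.

- There is a Mumford curve $C/K$, with marked points $P_r$, whose extended skeleton is $\tilde\Gamma$ [ABBR, Theorem 3.24].
- For a nonzero rational function $f$, the function $-\log|f|$ is piecewise linear on $\tilde\Gamma$. Its eventual slope on $r$ is $\operatorname{ord}_{P_r}f$. Its outgoing slopes at a point sum to the number of zeros minus poles retracting there [BPR, Theorem 5.15].
- If a divisor retracts to a principal divisor on a finite skeleton, its class lies in the affinoid torus $\mathrm{Jac}_0\subseteq\mathrm{Jac}(C)^{\rm an}$ [BR].

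### Construction

The Gauss point of $\mathrm{Jac}_0$ gives an absolute value on $\mathbb F=K(\mathrm{Jac}(C))$. It is invariant under translation by $\mathrm{Jac}_0(K)$. Identify $\mathrm{Jac}(C)$ with $\mathrm{Pic}^g(C)$, where $g$ is the genus. Its generic point is the class of a unique effective divisor $\Theta$ on $C_{\mathbb F}$.

Let $\psi$ be a piecewise linear function on $\tilde\Gamma$, with integer slopes and finitely many pieces. Choose a divisor $D$ on $C$ matching $\psi$ as in the second fact. Its class lies in $\mathrm{Jac}_0(K)$. Translation gives an isometric $K$-automorphism $\sigma_D$ of $\mathbb F$ with $\sigma_D\Theta\sim\Theta-D$, and $\sigma_{D+D'}=\sigma_D\sigma_{D'}$. Choose $f_D\in\mathbb F(C)$ with
$$\operatorname{div}f_D=D+\sigma_D\Theta-\Theta.$$
The divisors $\Theta$ and $\sigma_D\Theta$ have the same retraction, because $\sigma_D$ is isometric and fixes $K$. So we can scale $f_D$ to have $-\log|f_D|=\psi$ on $\tilde\Gamma$.

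For $m\circ\pi$, take $D_m=\sum_rs_r(m)P_r$, and write $\sigma_m=\sigma_{D_m}$. For each edge or ray $\epsilon$ of $\tilde\Gamma$, choose a function $\psi_\epsilon$ that is negative on the interior of $\epsilon$ and zero elsewhere, with matching divisor $D_\epsilon$. Let $f_{m,\epsilon}$ equal $f_{D_m+D_\epsilon}$ on the component containing $\epsilon$, and zero on the others. Comparing divisors and absolute values gives
$$f_{D_m}\,\sigma_m(f_{k,\epsilon})=c_{m,k,\epsilon}\,f_{m+k,\epsilon},\qquad c_{m,k,\epsilon}\in\mathbb F,\quad|c_{m,k,\epsilon}|=1.$$

Adjoin independent variables $z_{k,\epsilon}$ with the Gauss absolute value, obtaining a field $\mathbb F'$. Extend $\sigma_m$ isometrically by $z_{k,\epsilon}\mapsto c_{m,k,\epsilon}^{-1}z_{m+k,\epsilon}$. Put
$$\Phi_k=\sum_\epsilon z_{k,\epsilon}f_{k,\epsilon},\qquad\text{so that}\qquad f_{D_m}\sigma_m(\Phi_k)=\Phi_{m+k}.$$

Let $I$ consist of the functions $k\mapsto|c_k|$, for all finite linear relations $\sum c_k\Phi_k=0$ over $\mathbb F'$. It is the tropicalization of a vector space, and the last identity makes it translation-invariant. So $I$ is a tropical ideal.

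### Lower bound on multiplicities

Let $w$ be interior to an edge of $\Gamma$ of weight $\mu$. Its preimages lie on edges $\epsilon_1,\dots,\epsilon_\mu$. Take a nontrivial relation $\sum c_k\Phi_k=0$, and let $X$ be the set of $k$ maximizing $|c_k|e^{-w(k)}$.

Evaluate the relation at points $q_j\in C(K)$ retracting to these preimages. Choose them in residue discs containing no zeros or poles of the finitely many nonzero functions $f_{k,\epsilon}$ involved. In $\Phi_k(q_j)$, the term indexed by $\epsilon_j$ strictly dominates. Its absolute value is $e^{-w(k)}$ times a factor depending only on $j$.

Rescale rows and columns and reduce to the residue field. We obtain a linear dependence among the columns of a matrix
$$(a_{jk}\bar z_{k,\epsilon_j})_{1\le j\le\mu,\ k\in X},$$
where the $a_{jk}$ are nonzero elements of the residue field of $\mathbb F$. The variables are distinct, so this matrix has full rank. Thus $|X|>\mu$.

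Every set of at most $\mu$ monomials is therefore independent in $\operatorname{in}_wI$. So $\Gamma\subseteq V(I)$, and the annihilator of the edge direction has rank at least $\mu$ in $\operatorname{in}_wI$.

### Upper bound

The poles of the $\Phi_k$ away from the $P_r$ are bounded by one fixed divisor. Since $h^0\le\deg+1$ on each component, every nonempty finite $X\subset G$ satisfies
$$\rho_I(X)\le\sum_r\max_{k\in X}(-s_r(k))+O(1).\tag{8}$$
In particular, $\dim I=1$.

Choose $h\in G$ nonconstant on every edge of $V(I)$. For all but countably many $a$, the hyperplane $\{w:w(h)=a\}$ meets these edges at generic points $w_1,\dots,w_l$. Let $u_i$ be the primitive edge direction at $w_i$, and let $m_i$ be the multiplicity. Let $\mu_i$ be the weight of $\Gamma$ there, or zero if $w_i\notin\Gamma$. We have shown that $m_i\ge\mu_i$.

Form $X_i$ by taking a basis, in $\operatorname{in}_{w_i}I$, of each coset $\{u_i=j\}$ with $0\le j<|u_i(h)|$. Then
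$$X_i(t)=X_i+\{0,h,\dots,(t-1)h\}$$
is independent in $\operatorname{in}_{w_i}I$ and has $t\,m_i|u_i(h)|$ elements.

Identify $G$ with $\mathbb Z^n$, and translate $X_i$ by a lattice point nearest to $-2Mw_i$, for large $M$. Put $\omega_i(m)=w_i(m)+M|w_i|^2$, using the Euclidean norm. On $X_i+\mathbb Zh$,
$$\omega_j-\omega_i=M|w_j-w_i|^2+O(1)>0\qquad(j\ne i).$$

It follows that $\bigcup_iX_i(t)$ is independent in $I$. Indeed, suppose it supports a nonzero $f\in I$. If $f\exp(-\min_j\omega_j)$ attains its maximum on $X_i(t)$, then $\operatorname{in}_{w_i}f\subseteq X_i(t)$, which is impossible.

Apply (8) and let $t\to\infty$. This gives
$$\sum_im_i|u_i(h)|\le\sum_r\max(0,-s_r(h))=\sum_i\mu_i|u_i(h)|,$$
where the equality is the balancing of $\Gamma$. Hence $m_i=\mu_i$ for all $i$.

As $a$ varies, this shows that the one-dimensional part of $V(I)$ is $\Gamma$, with its weights. By Theorem A, $V(I^{\rm un})=\Gamma$. ∎

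## References

- [ABBR] O. Amini, M. Baker, E. Brugallé, J. Rabinoff, *Lifting harmonic morphisms I*, Res. Math. Sci. 2 (2015).
- [An] N. Anderson, *Matroid products in tropical geometry*, arXiv:2306.14771.
- [BG] R. Bieri, J. Groves, *The geometry of the set of characters induced by valuations*, J. Reine Angew. Math. 347 (1984).
- [BPR] M. Baker, S. Payne, J. Rabinoff, *On the structure of non-Archimedean analytic curves*, Contemp. Math. 605 (2013).
- [BR] M. Baker, J. Rabinoff, *The skeleton of the Jacobian, the Jacobian of the skeleton, and lifting meromorphic functions from tropical to algebraic curves*, arXiv:1308.3864.
- [DR] J. Draisma, F. Rincón, *Tropical ideals do not realise all Bergman fans*, arXiv:1903.00356.
- [DW] A. Dress, W. Wenzel, *Valuated matroids*, Adv. Math. 93 (1992).
- [GG] J. Giansiracusa, N. Giansiracusa, *Equations of tropical varieties*, Duke Math. J. 165 (2016).
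- [JM] D. Joó, K. Mincheva, *Varieties of prime tropical ideals and the dimension of the coordinate semiring*, preprint (2025).
- [Kr] I. Krichever, *Methods of algebraic geometry in the theory of non-linear equations*, Russian Math. Surveys 32 (1977).
- [Mi] G. Mikhalkin, *Amoebas of algebraic varieties and tropical geometry*, in Different Faces of Geometry (2004).
- [MR1] D. Maclagan, F. Rincón, *Tropical ideals*, Compos. Math. 154 (2018).
- [MR2] D. Maclagan, F. Rincón, *Varieties of tropical ideals are balanced*, arXiv:2009.14557.
- [MS] D. Maclagan, B. Sturmfels, *Introduction to Tropical Geometry*, AMS (2015).
- [MT] K. Murota, A. Tamura, *On circuit valuation of matroids*, Adv. Appl. Math. 26 (2001).
- [Na] Y. Nakajima, *The Vámos matroid has no second symmetric power*, arXiv:2609.08793.
- [PS] H. Pillai, S. Shankar, *A behavioral approach to control of distributed systems*, SIAM J. Control Optim. 37 (1999).
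- [Ra] D. Ranganathan, *Superabundant curves and the Artin fan*, IMRN (2017).
- [Sp] D. Speyer, *Parameterizing tropical curves I*, Algebra Number Theory 8 (2014).
- [To] J. Tolliver, *Extension of valuations in characteristic one*, arXiv:1605.06425.
- [Yu] J. Yu, *Algebraic matroids and set-theoretic realizability of tropical varieties*, arXiv:1506.01427.
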